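\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper, centering, total={170mm,240mm}]{geometry}
\usepackage{amssymb}
\usepackage{palatino}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=purple, urlcolor=blue]{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rmk}[thm]{\it Remark}

\begin{document}

\title[Proper actions on $E\subseteq L^1$: a short proof]{A short proof of the characterisation of proper uniformly Lipschitz actions on subspaces of $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22D55; Secondary 43A35, 46E30}

\keywords{Uniformly Lipschitz affine actions, subspaces of $L^1$, conditionally negative definite kernels, Gaussian variables, coarse embeddings}

\begin{abstract}
We give a short, self-contained proof of Vergara's theorem that a countable group has a proper almost invariant conditionally negative definite kernel exactly when it acts properly on a subspace of an $L^1$ space by uniformly Lipschitz affine maps, and that the Lipschitz constant can then be taken arbitrarily close to $1$. Both directions come from the same Gaussian construction, and almost invariance is obtained by shifting the index of a series. This shift also recovers the theorem of Gartland, Vergara and Zheng that these groups are the coarsely embeddable ones.
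\end{abstract}

\maketitle

\section{{\bf Introduction}}

The Haagerup property, usually defined through proper isometric actions on Hilbert spaces, can equally be defined through proper isometric affine actions on subspaces of $L^1$ spaces; see \cite[Corollary 6.23]{ChDrHa}. Vergara \cite{Ver} described, in terms of kernels, the larger class of groups obtained when isometries are replaced by maps with a common Lipschitz constant. In this note we prove his theorem from scratch, using nothing beyond the basic properties of the normal distribution.

Throughout, $\Gamma$ is a countable group with identity $e$. A function $\varphi:\Gamma\to[0,\infty)$ \textit{tends to infinity} if all the sets $\{\varphi\leq R\}$ are finite. An \textit{affine action} on a real Banach space $E$ is an action $\sigma$ of $\Gamma$ by continuous affine maps. It is $C$\textit{-Lipschitz} if every $\sigma(s)$ is $C$-Lipschitz, and \textit{uniformly Lipschitz} if this holds for some $C$. It is \textit{proper} if $s\mapsto\lVert\sigma(s)u-u\rVert$ tends to infinity for each $u\in E$. For a $C$-Lipschitz action it suffices to test $u=0$, since
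\begin{align*}
\lVert\sigma(s)u-u\rVert\geq\lVert\sigma(s)0\rVert-(C+1)\lVert u\rVert.
\end{align*}

As in \cite[\S 1]{Ver}, a \textit{conditionally negative definite (CND) kernel} on $\Gamma$ is a function of the form
\begin{align*}
\psi(x,y)=\lVert f(x)-f(y)\rVert^2,
\end{align*}
where $f$ maps $\Gamma$ to a Hilbert space. It is \textit{proper} if $x\mapsto\psi(x,e)$ tends to infinity, and \textit{almost invariant} if
\begin{align*}
\sup_{s,x,y\in\Gamma}\big(\psi(sx,sy)-\psi(x,y)\big)<\infty.
\end{align*}
The result that we reprove is \cite[Theorem 1.1]{Ver}.

\begin{thm}[Vergara]\label{Thm_main}
For a countable group $\Gamma$, these three conditions are equivalent:
\begin{itemize}
\item[(i)] Some CND kernel on $\Gamma$ is proper and almost invariant.
\item[(ii)] $\Gamma$ has a proper uniformly Lipschitz affine action on a closed subspace of some space $L^1(\Omega,\mu)$.
\item[(ii)'] For each $\varepsilon>0$, $\Gamma$ has a proper $(1+\varepsilon)$-Lipschitz affine action on a closed subspace of some space $L^1(\Omega,\mu)$.
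\end{itemize}
\end{thm}

In \cite{Ver}, the implication (ii)$\implies$(i) rests on the fact that $\log(1+d)$ is CND whenever $d$ is. This is derived from Schoenberg's theorem on positive definite kernels \cite{Sch} and an integral representation of the logarithm. For (i)$\implies$(ii)', a Banach space is built by a GNS-type construction and then placed in $L^1$ by the embedding theorem of \cite{BrDaKr}. The shortest treatment of this second implication that we know is in \cite[\S 2]{Ver2}; it also forms an abstract completion and then embeds it.

Our proof needs no positive definite kernels, no logarithm and no abstract completion. For (ii)$\implies$(i), we take the distance $d$ along an orbit of a $C$-Lipschitz action and form
\begin{align*}
\psi=\sum_{n\geq 1}\big(1-\exp(-d/C^n)\big).
\end{align*}
Multiplying $d$ by $C$ shifts this series by one term, and each term is at most $1$, so $\psi$ is almost invariant. For (i)$\implies$(ii)', we write down points $Y_x$ of an $L^1$ space and let $\Gamma$ permute them. Both steps use the Gaussian variables attached to a kernel: the first through their characteristic function, the second through their first absolute moment.

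These two uses of Gaussian variables are classical, and they are what lies behind the results quoted from \cite{Sch} and \cite{BrDaKr}. The series above is a discrete counterpart of the integral used in \cite{Ver}, and building a proper kernel as a sum of bounded ones goes back to Akemann and Walter \cite{AkeWal}. The decisive idea in (i)$\implies$(ii)', that an $\ell^1$ term absorbs the defect of invariance, is Vergara's. We reprove his estimate in the form given in \cite{Ver2} and do not improve on it. The simplification lies in the shift argument and in the removal of the auxiliary theory from both directions.

The shift argument is not tied to Lipschitz bounds. With a sparser sequence in place of $(C^n)$, it gives the following result, which is \cite[Theorem C]{GaVeZh}. It is stated there for coarse embeddings into $L^1$, an equivalent condition, and deduced from Theorem \ref{Thm_main} with the help of a rescaling lemma for concave gauges.

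\begin{thm}[Gartland--Vergara--Zheng]\label{Thm_coarse}
A countable group satisfies the conditions of Theorem \ref{Thm_main} if and only if it embeds coarsely into a Hilbert space.
\end{thm}

Section \ref{S_main} contains the whole proof of Theorem \ref{Thm_main}. Section \ref{S_coarse} adds the few lines needed for Theorem \ref{Thm_coarse}.

\section{{\bf Gaussian variables and actions on $E\subseteq L^1$}}\label{S_main}

We first attach Gaussian variables to a kernel, and then prove the two nontrivial implications.

\subsection{Kernels}
Let $V$ be the space of finitely supported functions $v:\Gamma\to\mathbb{R}$ with $\sum_x v(x)=0$. For a CND kernel $\psi$ and $v\in V$, put
\begin{align*}
Q_\psi(v)=-\sum_{x,y\in\Gamma}v(x)v(y)\psi(x,y).
\end{align*}
Note that $Q_\psi(\delta_x-\delta_y)=2\psi(x,y)$. We regard $0$ as a Gaussian variable of variance $0$.

\begin{lem}\label{Lem_Gauss}
For every CND kernel $\psi$ on $\Gamma$, there are integrable real random variables $(G_x)_{x\in\Gamma}$ on a probability space $(\Omega_0,\mathbb{P})$ such that, for each $v\in V$, the variable $\sum_x v(x)G_x$ is a centred Gaussian of variance $Q_\psi(v)$.
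\end{lem}
\begin{proof}
Write $\psi(x,y)=\lVert f(x)-f(y)\rVert^2$. As $\Gamma$ is countable, we may assume that $f=(f_k)_k$ takes values in the real space $\ell^2$. Take independent standard Gaussians $g_k$ and set $G_x=\sqrt{2}\sum_k f_k(x)g_k$, a series which converges in $L^2$. Then $\sum_x v(x)G_x$ is a centred Gaussian of variance
\begin{align*}
2\Big\lVert\sum_x v(x)f(x)\Big\rVert^2=2\sum_{x,y}v(x)v(y)\langle f(x),f(y)\rangle=Q_\psi(v).
\end{align*}
The last equality holds because $\sum_x v(x)=0$ cancels the terms $\lVert f(x)\rVert^2$ and $\lVert f(y)\rVert^2$ in the expansion of $\psi(x,y)$.
\end{proof}

\begin{lem}\label{Lem_series}
Let $d$ be a proper CND kernel on $\Gamma$, and let $r_1,r_2,\ldots$ be positive numbers with $\sum_n 1/r_n<\infty$. Then
\begin{align}\label{series}
\psi=\sum_{n\geq 1}\big(1-\exp(-d/r_n)\big)
\end{align}
is a proper CND kernel.
\end{lem}
\begin{proof}
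The series converges pointwise, since its $n$-th term lies between $0$ and $d/r_n$. Apply Lemma \ref{Lem_Gauss} to $d$, and put $\xi_n(x)=\exp(iG_x/\sqrt{r_n})\in L^2(\Omega_0;\mathbb{C})$. Since $G_x-G_y$ is a centred Gaussian of variance $2d(x,y)$,
\begin{align*}
\tfrac12\lVert\xi_n(x)-\xi_n(y)\rVert^2=1-\mathbb{E}\cos\big((G_x-G_y)/\sqrt{r_n}\big)=1-\exp\big(-d(x,y)/r_n\big).
\end{align*}
Hence $F(x)=2^{-1/2}(\xi_n(x)-\xi_n(e))_{n\geq 1}$ belongs to the Hilbert space $\bigoplus_n L^2(\Omega_0;\mathbb{C})$, and $\psi(x,y)=\lVert F(x)-F(y)\rVert^2$. Finally, $\psi(x,e)\geq N/2$ as soon as $d(x,e)\geq\max\{r_1,\ldots,r_N\}$, so $\psi$ is proper.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_main}}
Condition (ii)' trivially implies (ii). The next two lemmas close the cycle.

\begin{lem}\label{Lem_kernel}
Condition (ii) implies condition (i).
\end{lem}
\begin{proof}
Let $\sigma$ be a proper $C$-Lipschitz action on $E\subseteq L^1(\Omega,\mu)$, where we may take $C>1$. Put $u_x=\sigma(x)0$ and $d(x,y)=\lVert u_x-u_y\rVert$. Then $d(x,e)$ tends to infinity, and
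\begin{align*}
d(sx,sy)\leq C\,d(x,y),\quad\forall s,x,y\in\Gamma.
\end{align*}
The kernel $d$ is CND for the usual reason. The functions $\chi_a=\mathbf{1}_{(-\infty,a)}-\mathbf{1}_{(-\infty,0)}$, $a\in\mathbb{R}$, satisfy $\lVert\chi_a-\chi_b\rVert_{L^2(\mathbb{R})}^2=|a-b|$. So $f(x):\omega\mapsto\chi_{u_x(\omega)}$ lies in the Hilbert space $L^2(\Omega,\mu;L^2(\mathbb{R}))$, and $\lVert f(x)-f(y)\rVert^2=d(x,y)$.

Let $\psi$ be the proper CND kernel \eqref{series} with $r_n=C^n$. Then
\begin{align*}
\psi(sx,sy)\leq\sum_{n\geq 1}\Big(1-\exp\big(-d(x,y)/C^{n-1}\big)\Big)\leq 1+\psi(x,y),
\end{align*}
because the first term of this sum is at most $1$ and the others add up to $\psi(x,y)$.
\end{proof}

\begin{lem}\label{Lem_action}
Condition (i) implies condition (ii)'.
\end{lem}
\begin{proof}
Fix $\varepsilon>0$ and let $\psi$ be as in (i). Using almost invariance for both $s$ and $s^{-1}$, and multiplying $\psi$ by a small positive constant, we may assume that
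\begin{align}\label{defect}
|\psi(sx,sy)-\psi(x,y)|\leq\varepsilon^2,\quad\forall s,x,y\in\Gamma.
\end{align}
Apply Lemma \ref{Lem_Gauss} to $\psi$. Let $\mu$ be the measure on $\Omega=\Omega_0\sqcup\Gamma$ given by $\mathbb{P}$ on $\Omega_0$ and by counting measure on $\Gamma$. Define $Y_x\in L^1(\Omega,\mu)$ to be $G_x-G_e$ on $\Omega_0$ and $\delta_x-\delta_e$ on $\Gamma$. A centred Gaussian of variance $q$ has first absolute moment $\sqrt{2q/\pi}$, so
\begin{align}\label{norm}
\Big\lVert\sum_x v(x)Y_x\Big\rVert=\sqrt{2Q_\psi(v)/\pi}+\lVert v\rVert_1,\quad\forall v\in V,
\end{align}
where $\lVert v\rVert_1=\sum_x|v(x)|$. In particular, the points $Y_x$ are affinely independent. The permutations $Y_x\mapsto Y_{sx}$ therefore extend uniquely to an action $\sigma$ by affine maps on their affine hull $A$. Since $Y_e=0$, this hull is a linear subspace.

Two points of $A$ differ by $\sum_x v(x)Y_x$ for some $v\in V$, and their images under $\sigma(s)$ differ by $\sum_x v(x)Y_{sx}$. The norm of the latter vector is given by \eqref{norm} with $\psi(sx,sy)$ in place of $\psi(x,y)$. By \eqref{defect}, this substitution changes $Q_\psi(v)$ by at most $\varepsilon^2\lVert v\rVert_1^2$. As $\sqrt{a+b}\leq\sqrt{a}+\sqrt{b}$ and $2/\pi<1$, we get
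\begin{align*}
\Big\lVert\sum_x v(x)Y_{sx}\Big\rVert\leq\sqrt{2Q_\psi(v)/\pi}+(1+\varepsilon)\lVert v\rVert_1\leq(1+\varepsilon)\Big\lVert\sum_x v(x)Y_x\Big\rVert.
\end{align*}
Thus $\sigma$ extends by continuity to a $(1+\varepsilon)$-Lipschitz affine action on the closure $E$ of $A$ in $L^1(\Omega,\mu)$. It is proper because $\lVert\sigma(s)0\rVert=\lVert Y_s-Y_e\rVert\geq\sqrt{4\psi(s,e)/\pi}$ by \eqref{norm}.
\end{proof}

This completes the proof of Theorem \ref{Thm_main}.

\begin{rmk}
Lemma \ref{Lem_kernel} uses only an orbit of the action, and its proof works for a proper uniformly Lipschitz action on any subset of an $L^p$ space with $0<p\leq 2$. One takes $d(x,y)=\lVert u_x-u_y\rVert_p^p$ for an orbit $(u_x)$. For $p=2$ this is CND by definition. For $p<2$, the functions $\chi_a(t)=(\exp(iat)-1)|t|^{-(1+p)/2}$ lie in $L^2(\mathbb{R};\mathbb{C})$, and a change of variable gives $\lVert\chi_a-\chi_b\rVert^2=c_p|a-b|^p$ with $c_p>0$. This recovers \cite[Corollary 1.2]{Ver}.
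\end{rmk}

\section{{\bf Coarsely embeddable groups}}\label{S_coarse}

A map $f$ from $\Gamma$ to a Hilbert space is a \textit{coarse embedding} if, for every $P\subseteq\Gamma\times\Gamma$, the function $\lVert f(x)-f(y)\rVert$ is bounded on $P$ exactly when the set $\{x^{-1}y\mid(x,y)\in P\}$ is finite. This agrees with the metric definition for any proper left-invariant metric on $\Gamma$.

\begin{proof}[Proof of Theorem \ref{Thm_coarse}]
If $\psi(x,y)=\lVert f(x)-f(y)\rVert^2$ is proper and almost invariant, then $\psi(x,y)-\psi(e,x^{-1}y)$ is bounded, so $f$ is a coarse embedding.

Conversely, let $f$ be a coarse embedding and put $d(x,y)=\lVert f(x)-f(y)\rVert^2$, a proper CND kernel. Since $(sx)^{-1}sy=x^{-1}y$, the number
\begin{align*}
\rho(R)=\sup\{d(sx,sy)\mid s,x,y\in\Gamma,\ d(x,y)\leq R\}
\end{align*}
is finite for every $R\geq 0$. Set $r_1=1$ and $r_{n+1}=2^n\big(1+\rho(nr_n)\big)$, and let $h_n=1-\exp(-d/r_n)$. By Lemma \ref{Lem_series}, $\psi=\sum_n h_n$ is a proper CND kernel. Moreover,
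\begin{align*}
h_{n+1}(sx,sy)\leq h_n(x,y)+2^{-n},\quad\forall s,x,y\in\Gamma,\ \forall n\geq 1.
\end{align*}
Indeed, if $d(x,y)\leq nr_n$, the left side is at most $\rho(nr_n)/r_{n+1}\leq 2^{-n}$. Otherwise the right side is at least $1-\exp(-n)+2^{-n}\geq 1$. Summing over $n$ and using $h_1\leq 1$, we obtain $\psi(sx,sy)\leq\psi(x,y)+2$, which is condition (i).
\end{proof}

\end{document}
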